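# Exact Criteria for Three-Setting Steering of Two Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known closed formulas for three-setting steering of general two-qubit states give only sufficient conditions. We derive a converse. Let $s_0\ge s_1\ge s_2\ge s_3$ be the Lorentz singular values of a state, and let $\vec b$ be the Bloch vector of the trusted party. Steering with three two-outcome measurements is possible if $s_1^2+s_2^2+s_3^2>1-|\vec b|^2$, and only if $s_1^2+s_1s_2+s_2^2>1-|\vec b|^2$. The first condition is exact on two classes with nonempty interior, one of which contains all Bell-diagonal states. The second is exact for all states of rank two. We also obtain a closed-form measure that is never smaller than the linear, entropic, rotationally invariant and dimension-bounded measures.

## 1. Introduction

The argument of Einstein, Podolsky and Rosen [1] led Schrödinger [2] to the notion of steering: by choosing a measurement, Alice selects the ensemble that describes Bob's system. In its modern form [3], steering certifies entanglement when only Bob's device is trusted. For given measurements it can be decided, and quantified by the steering robustness, through semidefinite programming [4, 5]. Deciding whether a *state* is steerable requires a further, nonconvex optimization over the measurements.

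Closed formulas are therefore valuable. Costa and Angelo [6] obtained one from the linear inequality of Ref. [7]. Maquedano and Costa [8] added three-setting measures based on entropic, rotationally invariant and dimension-bounded criteria. Their numerical study favored the entropic measure, but about 5.5% of their random states had a vanishing entropic measure and a positive steering robustness. A zero of any of these measures does not prove that a state is unsteerable.

Exact results exist in neighboring scenarios. With arbitrarily many measurements, the boundary is known for Bell-diagonal states [9, 10]. For projective measurements it is also known in the region $J\ge0$ defined below [11], and every entangled state of rank two is steerable [12]. These results do not decide what three settings can achieve. Quan *et al.* [13] solved the two-setting problem for Bell-diagonal states, gave a sufficient condition for three settings, and asked whether it is necessary. The available criterion for a fixed triple of unbiased measurements [14] involves a Fermat–Torricelli point with no general analytical expression.

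In this work, we determine the structure of the optimal three-setting inequalities for every two-qubit state. This gives a necessary condition for all states, exact formulas for three classes of states, and a positive answer to the question of Ref. [13]. We then compare the resulting measure with those of Ref. [8].

## 2. Quantum Steering

Alice and Bob share the state

$$\rho=\tfrac14\Big(\mathbb 1\otimes\mathbb 1+\vec a\cdot\vec\sigma\otimes\mathbb 1+\mathbb 1\otimes\vec b\cdot\vec\sigma+\sum_{jk}T_{jk}\,\sigma_j\otimes\sigma_k\Big),$$

and Alice measures $\vec u_i\cdot\vec\sigma$ for unit vectors $\vec u_1,\vec u_2,\vec u_3$. A local hidden state (LHS) model consists of operators $G_\epsilon\ge0$, indexed by $\epsilon\in\{\pm1\}^3$, such that

$$\sum_\epsilon G_\epsilon=\rho_B,\qquad \sum_\epsilon\epsilon_iG_\epsilon=\mathrm{Tr}_A[(\vec u_i\cdot\vec\sigma\otimes\mathbb 1)\rho].\tag{1}$$

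We call $\rho$ **3-steerable** if some choice of the $\vec u_i$ admits no such model. Equivalently, the three-setting steering robustness, maximized over the measurements, is positive. The definition covers all two-outcome qubit POVMs, since these are post-processings of projective measurements. If $\rho_B$ is singular, then $\rho$ is a product state and our statements are trivial, so we assume $\rho_B>0$.

We identify $X=x_0\mathbb 1+\vec x\cdot\vec\sigma$ with $(x_0,\vec x)\in\mathbb R^4$, and use the Minkowski product $\langle X,X'\rangle=x_0x_0'-\vec x\cdot\vec x'$. Positive definite operators are future timelike vectors, and positive operators of rank one are future null vectors. We write $e=(1,\vec0)$. The state defines the map

$$\Theta X=(h(X),LX),\qquad h(X)=x_0+\vec b\cdot\vec x,\qquad LX=x_0\vec a+T\vec x .$$

Its Minkowski adjoint is $\Theta^\sharp=\eta\Theta^{\mathsf T}\eta$, where $\eta=\mathrm{diag}(1,-1,-1,-1)$. We also set

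$$N=\langle\Theta^\sharp e,\Theta^\sharp e\rangle=1-|\vec b|^2,\qquad J=TT^{\mathsf T}-\vec a\vec a^{\mathsf T},\qquad\|T\|^2=\mathrm{Tr}\,T^{\mathsf T}T .$$

## 3. Detection of Quantum Steering

### 3.1 Steering Inequalities

Call a tuple $(Y,X_1,X_2,X_3)$ *admissible* if $Z_\epsilon:=Y-\sum_i\epsilon_iX_i\ge0$ for all $\epsilon$. Equation (1) implies

$$h(Y)-\sum_i\vec u_i\cdot LX_i=\sum_\epsilon\mathrm{Tr}(G_\epsilon Z_\epsilon)\ge0 .\tag{2}$$

Conversely, the LHS assemblages form a closed convex cone, so these inequalities characterize them [4]. Thus $\rho$ is 3-steerable if and only if

$$R(\rho):=\max\Big\{\sum_i|LX_i| \;:\; (Y,X_1,X_2,X_3)\text{ admissible},\ h(Y)=1\Big\}>1 .$$

Let $t_i$ and $\vec n_i$ be the singular values and right singular vectors of $T$. The choice $Y=\mathbb 1$, $X_i=t_i\,\vec n_i\cdot\vec\sigma/\|T\|$ gives $R\ge\|T\|$, which is the linear criterion [6, 7].

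### 3.2 Lorentz Singular Values

Local filters of unit determinant act as $\Theta\mapsto\Lambda_A\Theta\Lambda_B$, with proper orthochronous Lorentz matrices $\Lambda_A,\Lambda_B$. Every full-rank state can be filtered to a Bell-diagonal one [15]:

$$\Theta=\Lambda_A\,\mathrm{diag}(s_0,s_1,s_2,\pm s_3)\,\Lambda_B,\qquad s_0\ge s_1\ge s_2\ge s_3\ge0 .\tag{3}$$

The $s_k^2$ are the eigenvalues of $\Theta^\sharp\Theta$, which defines them for all states by continuity. An invertible filter on Bob's side, followed by normalization, multiplies $s_k^2$, $N$ and $J$ by a common positive factor. It also leaves $R$ unchanged, since it permutes the admissible tuples (see also Ref. [16]).

**Lemma.** *The following hold for $\Theta$, and likewise for $\Theta^\sharp$.*

*(a) For timelike $X$, $\;s_0^2\langle X,X\rangle\le\langle\Theta X,\Theta X\rangle$.*

*(b) If $\langle X_i,X_j\rangle=-\delta_{ij}$, then the $j$-th largest eigenvalue of the matrix $-\langle\Theta X_i,\Theta X_k\rangle$ is at most $s_j^2$.*

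*Proof.* By continuity we may assume Eq. (3) and use its coordinates. The form $\langle\Theta X,\Theta X\rangle-s_0^2\langle X,X\rangle$ is nonnegative, which gives (a). The form $\langle\Theta X,\Theta X\rangle-s_j^2\langle X,X\rangle$ is nonnegative on the subspace $x_1=\dots=x_{j-1}=0$, of dimension $5-j$. This subspace meets the span of the top $j$ eigenvectors nontrivially, which gives (b). ∎

Since $\mathrm{Tr}\,\Theta^\sharp\Theta=1-|\vec a|^2-|\vec b|^2+\|T\|^2$, part (a) with $X=e$ gives

$$F(\rho)^2:=|\vec b|^2+s_1^2+s_2^2+s_3^2=\|T\|^2+\big(1-|\vec a|^2-s_0^2\big)\ge\|T\|^2 .\tag{4}$$

We will also use the noisy states $\rho_w=w\rho+(1-w)\frac{\mathbb 1}{2}\otimes\rho_B$, with $0<w<1$. They have full rank, the same $N$, and

$$R(\rho_w)=wR(\rho),\quad J(\rho_w)=w^2J,\quad s_0(\rho_w)\ge ws_0,\quad s_k(\rho_w)\le ws_k\ \ (k\ge1).\tag{5}$$

For the last two relations, note that $\langle\Theta_wX,\Theta_wX\rangle=w^2\langle\Theta X,\Theta X\rangle+(1-w^2)h(X)^2$. Then apply the Lemma for $\Theta$ to the axes of the normal form of $\Theta_w$.

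### 3.3 Three-Setting Criteria

**Theorem.** *Let $\rho$ be any two-qubit state.*

*(i) The state is 3-steerable if*

$$s_1^2+s_2^2+s_3^2>N,\qquad\text{that is, }F(\rho)>1.\tag{6}$$

*(ii) If $\rho$ is 3-steerable and (6) fails, then all of the following hold:*

$$s_1^2+s_1s_2+s_2^2>N,\qquad s_1^2+s_2^2>s_0^2,\qquad J\not\ge0 .\tag{7}$$

*(iii) If $\rho$ has rank at most two, it is 3-steerable if and only if $s_1^2+s_1s_2+s_2^2>N$.*

Since $s_3^2\le s_1s_2$, the first inequality in (7) is necessary for every 3-steerable state. Moreover, condition (6) is **necessary and sufficient** in each of the following classes:

- States with $J\ge0$. These are the states for which Bob can steer Alice to the maximally mixed state, and they include all states with $\vec a=0$.
- States with $s_1^2+s_2^2\le s_0^2$. These are the states that violate no CHSH inequality after local filtering [17].

In particular, a Bell-diagonal state is 3-steerable if and only if $\|T\|>1$. This answers the question of Ref. [13].

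Part (i) is the linear criterion after Bob's best filter. Analogous formulas for filters on both sides appear in Refs. [17, 18]. To prove it for a full-rank state, filter Bob's side so that $\Lambda_B=\mathbb 1$ in Eq. (3). Then $s_0^2=1-|\vec a|^2$, so Eq. (4) gives $R\ge\|T\|=F>1$. For other states, apply this to $\rho_w$ with $w$ close to one.

The main content of the Theorem is in parts (ii) and (iii), which we prove in Sections 4 and 5.

## 4. Optimal Steering Inequalities

Let $\rho$ be 3-steerable and take $w=1/R(\rho)$. Then $\rho_w$ has full rank and $R(\rho_w)=1$. By Eq. (5) and $N>0$, part (ii) follows once we show that every full-rank state with $R=1$ satisfies one of the following:

- **(A)** $s_1^2+s_2^2+s_3^2\ge N$;
- **(B)** $s_1^2+s_1s_2+s_2^2\ge N$, $\ s_1^2+s_2^2>s_0^2$, and $J\not\ge0$.

Throughout this section, $\rho$ is such a state.

### 4.1 Optimality Conditions

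Take a maximizing tuple and write $LX_i=\ell_i\vec u_i$, with $\ell_i\ge0$ and unit $\vec u_i$. Then $\sum_i\ell_i=h(Y)$. Full rank gives $|LX|<h(X)$ for every nonzero $X\ge0$, and this has two consequences.

First, no $Z_\epsilon$ vanishes. Otherwise all $\epsilon_iX_i$ are positive semidefinite and sum to $Y$, so $\sum\ell_i<h(Y)$. Second, $Y>0$. Otherwise $X_i=c_iY$ with $\sum|c_i|\le1$, and again $\sum\ell_i<h(Y)$.

Since $R=1$, the directions $\vec u_i$ admit an LHS model, and every term on the right of Eq. (2) vanishes. Hence $G_\epsilon$ is a multiple of the adjugate of $Z_\epsilon$, and Eq. (1) becomes

$$h=\sum_\epsilon\lambda_\epsilon\langle Z_\epsilon,\cdot\rangle,\qquad \vec u_i\cdot L=\sum_\epsilon\epsilon_i\lambda_\epsilon\langle Z_\epsilon,\cdot\rangle .\tag{8}$$

Here $\lambda_\epsilon\ge0$, and $\lambda_\epsilon=0$ unless $Z_\epsilon$ is null. Bob's conditional states are positive definite. Therefore **each face $\epsilon_i=\pm1$ of the cube contains two nonparallel null $Z_\epsilon$ with positive weights**.

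We now filter Bob's side so that $Y=\mathbb 1$, which does not affect (A) or (B). Write $X_i=(\tau_i,\vec x_i)$ and $\vec x_\epsilon=\sum_i\epsilon_i\vec x_i$. Admissibility reads

$$|\tau\cdot\epsilon|+|\vec x_\epsilon|\le1\quad\text{for all }\epsilon,\tag{9}$$

so $Z_\epsilon$ is timelike whenever $\tau\cdot\epsilon<0$. We call the tuple *unbiased* if $\tau=0$.

### 4.2 Unbiased Inequalities

Suppose there is an unbiased maximizer. We show that $\|T\|\ge1$, which gives (A) by Eq. (4).

Parallel vectors $\vec x_i$ can be merged without changing the value, so we assume that no two nonzero ones are parallel. Put $W=\sum_\epsilon\lambda_\epsilon\epsilon\epsilon^{\mathsf T}$ and $D=\mathrm{diag}(\ell_i)$, and let $\mathbf X$ have columns $\vec x_i$. Equation (8) gives $\sum\lambda_\epsilon=1$ and

$$T^{\mathsf T}\vec u_i=\sum_jW_{ij}\vec x_j,\qquad T^{\mathsf T}T\,\mathbf X=\mathbf X\,WD,\qquad\mathrm{Tr}\,WD=\sum_i\ell_i=1 .\tag{10}$$

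If the nonzero $\vec x_i$ are linearly independent, then $T^{\mathsf T}T$ has trace one on their span, and we are done.

Otherwise the three vectors span a plane. After sign changes, $\mathbf Xz=0$ for a vector $z$ with positive entries. The points $\pm\vec x_{+++}$ then lie in the interior of the hexagon $\mathrm{conv}\{\vec x_\epsilon\}$, so their weights vanish.

Let $\epsilon^{(k)}$ be the string whose only plus sign is in position $k$, and let $\lambda_k$ be the total weight of $\pm\epsilon^{(k)}$. With $\mathbf 1=(1,1,1)^{\mathsf T}$,

$$W=Q\,\mathrm{diag}(\lambda_k)\,Q,\qquad Q=2\,\mathbb 1-\mathbf 1\mathbf 1^{\mathsf T}.$$

Thus $W_{ij}=2\lambda_k-1$ for distinct $i,j,k$.

By Eq. (10), the eigenvalues of $WD$ are the two eigenvalues $\alpha,\beta$ of $T^{\mathsf T}T$ on the plane and an eigenvalue $\vartheta\ge0$ with eigenvector $z$. They sum to one. If $\vartheta=0$, we are done. If $\alpha\beta=0$, then $T$ has rank at most one on the plane, so $1=\sum|T\vec x_i|\le\|T\|\max_\epsilon|\vec x_\epsilon|\le\|T\|$.

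We may therefore assume that $WD$ is invertible, so that all $\lambda_k$ and $\ell_i$ are positive. The three vectors $\vec x_{\epsilon^{(k)}}$ then have unit length. This forces the products $\vec x_i\cdot\vec x_j$, $i\ne j$, to share a common value $-\chi$. We have $\chi\ne0$, because the vectors are coplanar and nonzero.

Taking scalar products of the first relation in (10) with the $\vec x_j$ gives

$$\ell_i=|\vec x_i|^2+2\chi\lambda_i,\qquad \ell_j(1+\vec u_i\cdot\vec u_j)=2\lambda_k|\vec x_j|^2 .$$

The second relation shows that $\ell_i/|\vec x_i|^2$ is independent of $i$. The first then gives $\ell_i\propto\lambda_i$, and hence $\ell_i=\lambda_i$. With $\Pi=\lambda_1\lambda_2\lambda_3$, it follows that

$$\det(r^2-WD)=r^6-r^4+8\Pi r^2-16\Pi^2=r^6-(r^2-4\Pi)^2 .$$

So $\alpha,\beta,\vartheta$ are the squares of the roots of $r^3-r^2+4\Pi$. These roots are real, with positive sum and negative product. They therefore have the form $r_1,r_2,-r_3$ with $r_i>0$, and

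$$r_1+r_2-r_3=1,\qquad r_3=\frac{r_1r_2}{r_1+r_2}<\min(r_1,r_2).$$

Since $-2Q^{-1}=\mathbf 1\mathbf 1^{\mathsf T}-\mathbb 1$, the matrix $(WD)^{-1}$ has positive entries. By the Perron–Frobenius theorem, the positive eigenvector $z$ belongs to the smallest eigenvalue of $WD$. Hence $\sqrt\alpha+\sqrt\beta-\sqrt\vartheta=1$.

Finally, we use the positivity of $\rho$. After local rotations, $T$ is the correlation matrix of a Bell-diagonal state, namely the Pauli twirl of $\rho$. Its singular values therefore obey $t_i+t_j-t_k\le1$. Two of them are $\sqrt\alpha$ and $\sqrt\beta$, so the third is at least $\sqrt\vartheta$. We conclude that $\|T\|^2\ge\alpha+\beta+\vartheta=1$.

### 4.3 Biased Inequalities

Suppose now that no maximizer with $Y=\mathbb 1$ is unbiased. We prove (B).

If $J\ge0$, then $\vec a=T\vec r$ with $|\vec r|\le1$. The substitution $X_i\mapsto(0,\vec x_i+\tau_i\vec r)$ would preserve both Eq. (9) and $LX_i$, and give an unbiased maximizer. Hence $J\not\ge0$.

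**Shape of the maximizer.** The objective is convex, so we may take a maximizer that is an extreme point of the set (9). After relabeling, $0\le\tau_1\le\tau_2\le\tau_3$ and $\tau_3>0$.

The two vectors $Z_{\pm--}$ are timelike. The face property then makes $Z_{\pm+-}$ and $Z_{\pm-+}$ null, with positive weights. For $Z_{-+-}$ this requires $\tau_2\ge\tau_1+\tau_3$, so $\tau_1=0$ and $\tau_2=\tau_3$.

The vectors $Z_{\pm++}$ are null as well. Indeed, if one were timelike, we could add a small multiple of the other, with either sign, to both $X_2$ and $X_3$. This would preserve admissibility and contradict extremality.

Define

$$x=X_1,\qquad C_1=Y-X_2-X_3,\qquad C_2=C_1+2X_2,\qquad C_3=C_1+2X_3 .$$

The six null vectors are $C_j\mp x$, where the upper sign corresponds to $\epsilon_1=+1$. Hence $\langle C_j,x\rangle=0$. The vector $C_2$ is timelike, being the mean of two nonparallel null vectors. We can therefore rescale the tuple so that $\langle C_j,C_j\rangle=-\langle x,x\rangle=1$.

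Put $\gamma_{jk}=\langle C_j,C_k\rangle-1\ge0$. Since $C_2+C_3-C_1\mp x$ is timelike,

$$\gamma_{23}>\gamma_{12}+\gamma_{13}.\tag{11}$$

**Solving the optimality conditions.** Let $\lambda_j^\pm$ be the weight of $C_j\mp x$, and set

$$\mu_j=\lambda_j^++\lambda_j^-,\qquad\delta_j=\lambda_j^+-\lambda_j^-,\qquad H_j=\mu_jC_j-\delta_jx .$$

For Alice's directions, define

$$\vec U=\tfrac12(\vec u_2+\vec u_3),\qquad\vec V=\tfrac12(\vec u_2-\vec u_3),\qquad p=|\vec U|^2,\qquad q=|\vec V|^2=1-p .$$

Equation (8) becomes

$$h=\Big\langle\sum_jH_j,\cdot\Big\rangle,\quad \vec U\cdot L=\langle H_1,\cdot\rangle,\quad\vec V\cdot L=\langle H_3-H_2,\cdot\rangle,\quad \vec u_1\cdot L=\Big\langle\sum_j(\delta_jC_j-\mu_jx),\cdot\Big\rangle.\tag{12}$$

Evaluating the two middle relations on $C_2-C_1=2X_2$ and $C_3-C_1=2X_3$ gives

$$\begin{aligned}2p\ell_2&=\mu_1\gamma_{12},&\qquad 2q\ell_2&=\mu_2\gamma_{12}+\mu_3(\gamma_{23}-\gamma_{13}),\\ 2p\ell_3&=\mu_1\gamma_{13},& 2q\ell_3&=\mu_3\gamma_{13}+\mu_2(\gamma_{23}-\gamma_{12}).\end{aligned}\tag{13}$$

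By Eq. (11) and $\mu_2,\mu_3>0$, the numbers $q,\ell_2,\ell_3$ are positive. If $p=0$, then $\vec u_3=-\vec u_2$, and $(Y,X_1,X_2-X_3,0)$ would be an unbiased maximizer. Thus $p>0$, and so $\mu_1>0$.

Write $t=q/p$ and $\nu=\mu_2+\mu_3$. Adding the two rows of Eq. (13) gives $t\mu_1(\gamma_{12}+\gamma_{13})=\nu\gamma_{23}$, so $t\mu_1>\nu$ by Eq. (11). Eliminating $\gamma_{23}$ from the first row gives

$$(t\mu_1/\nu-1)(\mu_2\gamma_{12}-\mu_3\gamma_{13})=0 .$$

Consequently, for some $g>0$,

$$\gamma_{12}=g\mu_3,\qquad\gamma_{13}=g\mu_2,\qquad\gamma_{23}=gt\mu_1,\qquad \nu<q(\mu_1+\nu).\tag{14}$$

On Alice's side, introduce

$$P_1=(0,-\vec U),\qquad P_2=\tfrac12(1,\vec u_2),\qquad P_3=\tfrac12(1,\vec u_3).\tag{15}$$

These vectors sum to $e$, and Eq. (12) says that $\Theta^\sharp P_j=H_j$. For $v=\sum_jv_jP_j$, put $\lambda^\pm(v)=\sum_j\lambda_j^\pm v_j$. Using Eq. (14) and $\kappa=2g\mu_1\mu_2\mu_3/p$, we find

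$$\begin{aligned}\langle v,v\rangle&=p\,(-v_1^2+v_1v_2+v_1v_3+t\,v_2v_3),\\ \langle\Theta^\sharp v,\Theta^\sharp v\rangle&=4\lambda^+(v)\lambda^-(v)+\kappa\langle v,v\rangle+\kappa p\,v_1^2 .\end{aligned}\tag{16}$$

Let $m^\pm=\lambda^\pm(e)$, $\nu^\pm=\lambda^\pm(P_2+P_3)>0$ and $M=4m^+m^-$. Taking $v=e$ gives

$$N=M+\kappa+\kappa p .\tag{17}$$

The inequality in (14) reads $\nu^++\nu^-<q(m^++m^-)$. The rest of the argument is symmetric in the two signs, so we assume $\nu^+<qm^+$.

We now bound $E:=s_1^2+s_2^2$ from below, using one plane on each side.

**Bob's plane.** Define the unit spacelike vectors $y,\xi$ and the number $d$ by

$$y=\frac{C_2-C_3}{\sqrt{2\gamma_{23}}},\qquad\xi=\frac{\mu_3P_2-\mu_2P_3}{\sqrt{q\mu_2\mu_3}},\qquad d=\frac{\mu_3\delta_2-\mu_2\delta_3}{\sqrt{q\mu_2\mu_3}} .$$

Equations (12)–(14) give

$$h(C_2-C_3)=\frac{g\mu_1}{p}(\mu_3-\mu_2),\qquad L(C_2-C_3)=\frac{g\mu_1}{p}(\mu_3\vec u_2-\mu_2\vec u_3),$$

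that is, $\Theta y=\sqrt\kappa\,\xi$. They also give $h(x)=m^+-m^-$, $|Lx|=m^++m^-$ and $\langle\Theta x,\xi\rangle=\langle x,\Theta^\sharp\xi\rangle=d$.

For the orthonormal pair $(y,x)$, the matrix in Lemma (b) therefore has diagonal entries $\kappa,M$ and off-diagonal entry $-\sqrt\kappa\,d$. Its trace and determinant yield

$$E\ge\kappa+M,\qquad s_1^2s_2^2\ge\kappa(M-d^2).\tag{18}$$

**Alice's plane.** The vector $\zeta=(-tP_1+P_2+P_3)/\sqrt t$ is unit spacelike and orthogonal to $\xi$. It satisfies $\lambda^\pm(\zeta)=-\sqrt t\,(m^\pm-\nu^\pm/q)$, while $4\lambda^+(\xi)\lambda^-(\xi)=-d^2$. Equation (16) and Lemma (b), applied to $\Theta^\sharp$ and the pair $(\xi,\zeta)$, give

$$E\ge\kappa+d^2+\kappa p-tM',\qquad M':=4\Big(m^+-\frac{\nu^+}{q}\Big)\Big(m^--\frac{\nu^-}{q}\Big).\tag{19}$$

The number $|\lambda_2^+\lambda_3^--\lambda_2^-\lambda_3^+|$ is at most $\mu_2\mu_3$ and at most $\nu^+\nu^-$. Hence

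$$d^2=\frac{4(\lambda_2^+\lambda_3^--\lambda_2^-\lambda_3^+)^2}{q\mu_2\mu_3}\le\frac{4\nu^+\nu^-}{q},$$

and therefore

$$M-d^2-M'\ge\frac4q\Big[\nu^-\Big(m^+-\frac{\nu^+}{q}\Big)+\nu^+(m^--\nu^-)\Big]\ge0 .\tag{20}$$

**Conclusion.** Combining Eqs. (17)–(20) with $1+t=1/p$ gives

$$N-E\le\kappa p,\qquad N-E\le\frac{M-d^2}{p}.$$

If $N>E$, we multiply the two bounds and obtain $(N-E)^2\le\kappa(M-d^2)\le s_1^2s_2^2$. In all cases, then, $N\le s_1^2+s_1s_2+s_2^2$.

Finally, Lemma (a) for $\Theta^\sharp$ with $v=P_2+P_3$ gives

$$s_0^2\le\kappa+\frac{4\nu^+\nu^-}{q}<\kappa+M\le E .$$

This proves (B), and with it part (ii). ∎

## 5. Rank-Two States

Let $\omega_1\ge\dots\ge\omega_4$ be the square roots of the eigenvalues of $\rho\,(\sigma_2\otimes\sigma_2)\rho^*(\sigma_2\otimes\sigma_2)$ [19]. They are invariant under filters of unit determinant. They are thus the Bell weights of the normal form (3), and the relations between the $\omega_j$ and the $s_k$ extend to all states by continuity. For rank at most two, $\omega_3=\omega_4=0$, so

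$$s_0=s_1=\omega_1+\omega_2,\qquad s_2=s_3=\omega_1-\omega_2 .$$

Necessity in part (iii) has already been proved. For sufficiency, suppose that $\rho$ is not 3-steerable, and put $\Delta=N-s_1^2-s_2^2$. We must show that $\Delta\ge s_1s_2$. Part (i) gives $\Delta\ge s_2^2$, so we may assume $s_1>s_2>0$. The argument uses pure conditional states, whose power for steering was studied in Ref. [20].

Since $\omega_2>0$, the bilinear form defined by $\sigma_2\otimes\sigma_2$ is nondegenerate on the support of $\rho$. The support is thus spanned by two product vectors whose factors are independent on both sides. Filters send these to $|00\rangle$ and $|11\rangle$ and equalize their weights, so Eq. (3) holds.

Alice's space therefore splits into a Lorentzian plane and its spacelike orthogonal complement. The map $\Theta^\sharp$ multiplies lengths in these planes by $s_1$ and $s_2$, respectively, and their images are orthogonal.

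Choose $\vec u_2,\vec u_3$ so that $P_2,P_3$ in Eq. (15) are the two null directions of the Lorentzian plane. Define $p$, $q$ and $P_1$ as before, and set $H_j=\Theta^\sharp P_j$. The vectors $H_2,H_3$ are null and nonparallel.

The component of $e$ in the Lorentzian plane is $e_\parallel=(P_2+P_3)/q$. We have

$$\langle e_\parallel,e_\parallel\rangle=\frac1q,\qquad\langle e_\perp,e_\perp\rangle=-\frac pq,\qquad P_1=p\,e_\parallel+e_\perp .$$

Hence $N=(s_1^2-ps_2^2)/q$, which yields

$$p=\frac{\Delta+s_2^2}{\Delta+s_1^2},\qquad\langle H_1,H_1\rangle=\frac{p^2s_1^2-ps_2^2}{q}=p\Delta .\tag{21}$$

Take a unit spacelike vector $x$ in the image of the spacelike plane, orthogonal to $H_1$. Then $x$ is orthogonal to all $H_j$, so $h(x)=0$ and $|Lx|=s_2$. Set $\vec u_1=Lx/s_2$.

Represent an LHS model for these three settings by future vectors $g_\epsilon$, with $\mathrm{Tr}(G_\epsilon X)=\langle g_\epsilon,X\rangle$. The $g_\epsilon$ with $\epsilon_2=-1$ sum to the null vector $H_2$, so each is a multiple of it. Likewise, those with $\epsilon_3=-1$ are multiples of $H_3$. Therefore $g_{\pm--}=0$, and

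$$g_{+++}+g_{-++}=H_1,\qquad\langle g_{+++}-g_{-++},x\rangle=\vec u_1\cdot Lx=s_2 .$$

It follows that $\langle g_{\pm++},x\rangle=\pm s_2/2$. The projections of these two vectors onto $x^\perp$ are future directed, have Minkowski length at least $s_2/2$, and sum to $H_1$. The reverse triangle inequality gives $\langle H_1,H_1\rangle\ge s_2^2$. By Eq. (21), this is $\Delta^2\ge s_1^2s_2^2$, which proves part (iii). ∎

**An example.** The states with

$$\vec a=(0,0,\sin\theta\sin\varphi),\qquad\vec b=0,\qquad T=\mathrm{diag}(\cos\theta,-\cos\varphi,\cos\theta\cos\varphi),$$

for $0\le\theta\le\varphi\le\pi/2$, have rank at most two, with $s_1=\cos\theta$ and $s_2=\cos\varphi$. For $s_1=4/5$ and $s_2=2/5$ we obtain $F^2=24/25<1$, whereas $s_1^2+s_1s_2+s_2^2=28/25>1$.

This state is 3-steerable, although no filter of Bob makes it violate the linear inequality. Both strict inequalities $F<1$ and $R>1$ persist in a neighborhood. Thus condition (6) fails to be necessary on an open set of full-rank states.

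**Three-qubit form.** For a pure three-qubit state, Ref. [21] gives $N=\mathcal C_{AB}^2+\mathcal C_{BC}^2+\tau_{ABC}$. Here $\mathcal C$ is the concurrence, with $\mathcal C_{AB}=s_2$, and $\tau_{ABC}=4\omega_1\omega_2$ is the three-tangle. By part (iii), Alice steers Bob with three settings exactly when

$$\mathcal C_{BC}^2<\mathcal C_{AB}^2+\mathcal C_{AB}\sqrt{\mathcal C_{AB}^2+\tau_{ABC}} .$$

## 6. Steering Measures Comparison

The Lemma gives $s_k^2\le N$, so $F\le\sqrt3$, with equality for Bell states. Following the normalization of Refs. [6, 8], we define

$$S(\rho)=\max\Big[0,\frac{F(\rho)-1}{\sqrt3-1}\Big].$$

For $T=\mathrm{diag}(c_1,c_2,c_3)$, the linear, rotationally invariant, dimension-bounded and entropic measures of Ref. [8] are the positive parts of

$$S_{\rm L}=\frac{\|T\|-1}{\sqrt3-1},\qquad S_{\rm RI}=\frac{\sum_r|c_r|-\sqrt3}{3-\sqrt3},\qquad S_{\rm DB}=\frac{3\sqrt3\,|\det\Theta|-1}{3\sqrt3-1},$$

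$$S_{\rm E}=\frac12\Big[|\vec b|^2+\sum_r\frac{(c_r-a_rb_r)^2}{1-a_r^2}-1\Big].$$

**Proposition.** *Each of these four measures is at most $S(\rho)$. This remains true if $S_{\rm E}$ is optimized over Alice's directions and Bob's orthonormal triple.*

*Proof.* For $S_{\rm L}$ and $S_{\rm RI}$, use $\|T\|\le F$ and $\sum_r|c_r|\le\sqrt3\,\|T\|$.

For $S_{\rm DB}$, we have $|\det\Theta|=s_0s_1s_2s_3\le F^3/(3\sqrt3)$, since $s_0\le1$.

For $S_{\rm E}$, we may assume $|\vec a|<1$, as $\rho$ is otherwise a product state. With directions $\vec u_r$ for Alice and $\vec v_r$ for Bob, the sum in $S_{\rm E}$ becomes

$$\sum_r\frac{[\vec u_r\cdot(T-\vec a\vec b^{\mathsf T})\vec v_r]^2}{1-(\vec a\cdot\vec u_r)^2}\le\|T'\|^2,\qquad T'=(\mathbb 1-\vec a\vec a^{\mathsf T})^{-1/2}(T-\vec a\vec b^{\mathsf T}),$$

by the Cauchy–Schwarz inequality. Alice's boost that sets $\vec a$ to zero turns $\Theta$ into a matrix $\Theta'$ with spatial block $T'$. By Lemma (a),

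$$\|T'\|^2=\mathrm{Tr}\,\Theta'^\sharp\Theta'-\langle\Theta'^\sharp e,\Theta'^\sharp e\rangle\le s_1^2+s_2^2+s_3^2 .$$

Thus $S_{\rm DB}\le(F^3-1)/(3\sqrt3-1)$ and $S_{\rm E}\le(F^2-1)/2$. Both bounds are nonpositive for $F\le1$. On $[1,\sqrt3]$ they are convex and agree with $S$ at the endpoints, so they are at most $S$. ∎

For the two classes listed after the Theorem, $S$ is positive exactly when the optimized steering robustness is positive. No test based on three two-outcome measurements of Alice detects further states in these classes. This includes the entropic criteria with any Tsallis index.

## 7. Discussion

In this work, we showed that an optimal three-setting inequality for two qubits can be taken in one of two forms. It is either unbiased after a filter on Bob's side, or has six null vertices that form a triangular prism. At the steering threshold, the first form does no better than the filtered linear inequality. The second does better on an open set of states, and its advantage is limited by the replacement $s_3^2\to s_1s_2$. This limit is attained by every state of rank two.

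We have not obtained a single exact formula for all states. The criteria leave undecided only the states of rank three or four that satisfy

$$s_1^2+s_2^2+s_3^2\le N<s_1^2+s_1s_2+s_2^2,\qquad s_0^2<s_1^2+s_2^2,\qquad J\not\ge0 .$$

Equations (14) and (16) offer a starting point for locating the boundary in this region. It would also be interesting to extend the analysis to four settings and to measurements with more than two outcomes.
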